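\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{COROLLARY}{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newcommand\blam{{\boldsymbol\lambda}}
\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\brho{{\boldsymbol\rho}}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\cO{\mathcal O}
\newcommand\cX{\mathcal X}
\newcommand\sR{\mathsf R}
\newcommand\R{\mathscr R^\Lambda_n}
\newcommand\Sym{\mathfrak S}
\def\s{\mathfrak s}\def\t{\mathfrak t}\def\u{\mathfrak u}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\ext{ext}
\DeclareMathOperator\Res{Res}
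\DeclareMathOperator\res{res}
\DeclareMathOperator\ct{ct}

\title{Carter--Payne homomorphisms for rigid families of skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct non-zero homomorphisms, of explicit degree, between graded Specht
modules of the cyclotomic quiver Hecke algebras of type~$A$. The two
multipartitions may differ by any sequence of upward, residue preserving moves
of skew shapes, provided that these shapes form a rigid module for the
preprojective algebra. The shapes may be arbitrarily large and arbitrarily many,
and they may contain every residue.
\end{abstract}

\maketitle

\section{Introduction}

There are few general methods for producing homomorphisms between Specht
modules. For the symmetric groups, Carter and Payne~\cite{CP} obtained a
non-zero map by raising nodes from one row of a partition to another, subject to
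a congruence. Lyle and Mathas~\cite{LM} proved a graded version for the
cyclotomic quiver Hecke algebras of type~$A$ in quantum characteristic~$e$. The
nodes that they move lie in horizontal strips, have distinct residues, and miss
at least one residue. Witty~\cite[Theorem~3.14]{W} treated skew shapes moving
between the two components of a bipartition, in particular when $e=0$. Forsberg
Conde~\cite{FC} proved a theorem in all levels for a single partition-shaped set
of nodes which is \emph{$e$-small}, meaning that it misses a residue. He
conjectured an extension to skew shapes.

We replace all of these restrictions by one homological condition. Let $\R$ be
the cyclotomic quiver Hecke algebra over~$\Z$, with $e\in\{0,2,3,\dots\}$ and
arbitrary level and multicharge, and let $S^\blam$ be its graded Specht modules,
as in~\cite{LM}. We say that $\bmu$ is obtained from $\blam$ by
\textbf{raising} a connected skew shape~$\xi$ if $\blam\setminus\bmu$ and
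$\bmu\setminus\blam$ are both residue preserving translates of~$\xi$, and the
second lies above the first.

For connected skew shapes $\xi$ and $\eta$, let $\hom(\xi,\eta)$ count the ways
of matching a connected inner part of~$\xi$ with an outer part of~$\eta$ by a
residue preserving translation. Let $(\xi,\eta)$ be the Cartan pairing of their
residue contents. A family $\cX$ of such shapes is \textbf{rigid} if
\[
 \hom(\xi,\eta)+\hom(\eta,\xi)=(\xi,\eta)\qquad\text{for all }\xi,\eta\in\cX.
\]
This says that the corresponding modules for the preprojective algebra have no
extensions with each other or with themselves.

\begin{MainTheorem}
Let $\cX$ be a rigid family of connected skew shapes. Suppose that $\bmu$ is
obtained from $\blam$ by a non-empty sequence of moves, each raising a member
of~$\cX$. Then there is an $\R$-homomorphism
$S^\blam\langle\delta\rangle\to S^\bmu$ which stays non-zero over every non-zero
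commutative ring. Here $\delta$ is the sum, over the moves, of the positive
integers given in Theorem~\ref{T:one}.
\end{MainTheorem}

\begin{COROLLARY}
Let $q$ be a non-zero element of a field, and if $e>0$ assume that $q$ is a root
of the $e$th cyclotomic polynomial. For $\blam$ and $\bmu$ as above there is a
non-zero homomorphism $\underline S^\blam\to\underline S^\bmu$ of Specht modules
for the cyclotomic Hecke algebra with parameter~$q$ and the same multicharge.
\end{COROLLARY}

For instance, the Corollary applies to the symmetric groups in
characteristic~$p$, with $e$ any power of~$p$.

Every $e$-small connected skew shape is rigid, so the case of one move extends
Forsberg Conde's existence theorem to skew shapes. It goes well beyond
$e$-small shapes. Connected differences of two $e$-cores are rigid, so are their
rotations through $180^\circ$, and there are rigid shapes of neither kind.
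Proposition~\ref{P:rigid} describes them all. The case of several moves says that
\emph{every} composite of our maps within a rigid family is non-zero. It covers
all of the cyclotomic Carter--Payne pairs of~\cite{LM}.

Some hypothesis is needed. For raising a row, and for composing the maps that
raise $e$-cores, rigidity is exactly the right one (\S\ref{S:limits}). We do not
claim that it is necessary for an arbitrary skew shape.

Our proof uses the graded deformation of Evseev and Mathas~\cite{EM} and the
$R$-matrices of Kang, Kashiwara, Kim and Oh~\cite{KKK,KKKO}. Together these give
a matrix depending on two parameters. The two positions of the moving shape
correspond to two lines through the origin of the parameter plane, and the
matrix factorises along each line. Rigidity shows that it does not vanish at the
origin, and comparing the two factorisations there gives the homomorphism. The
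use of $S^{\blam\cup\bmu}$ in this comparison goes back to Ellers and
Murray~\cite{EllM} and to~\cite{LM}. The link between poles of $R$-matrices and
homomorphisms of quiver representations is also not new; see~\cite{Dr,Fu} and
the references there. We prove the case that we need directly.

\section{Specht modules and their deformations}

\subsection{Quiver Hecke algebras}
Let $I=\Z/e\Z$ and fix a multicharge $(\kappa_1,\dots,\kappa_\ell)$. Put
$\cO=\Q[t]$, with $\deg t=2$, and $K=\Q(t)$. Let $\sR_n$ be the quiver Hecke
algebra over~$\cO$ with generators $e(\mathbf i)$, $y_r$, $\psi_r$ and the
relations of \cite[\S1.1]{KKKO}, where
\[
 Q_{ii}=0,\qquad
 Q_{ij}(u,v)=(u-v+t)^{\delta_{j,i+1}}(v-u+t)^{\delta_{j,i-1}}\quad(i\ne j).
\]
Then $\R\otimes\Q$ is a quotient of $\sR_n/t\sR_n$. We use left modules; the
anti-involution fixing the generators converts them into right modules. A
\textbf{lattice} is an $\sR_n$-module which is free of finite rank over~$\cO$. A
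bar denotes reduction modulo~$t$.

The convolution product is $M\circ N=\bigoplus_w\psi_w(M\otimes N)$, where $w$
runs over the shortest coset representatives. It is exact in both variables, and
$(M\circ N)^*\cong N^*\circ M^*$. Taking the coefficient of the longest~$w$ is a
homomorphism $\Res(N\circ M)\to M\boxtimes N$. Composing with it identifies the
homomorphisms $L\to N\circ M$ with their \textbf{top components}
$\Res L\to M\boxtimes N$; see \cite[Theorem~2.2]{LV}. The symbol~$\circ$ always
means convolution, and we compose maps by juxtaposition.

\begin{Lemma}[{cf.~\cite[Lemma~3.1]{KKKO}}]\label{L:KKKO}
Over a field, let $f\colon L\to M\circ V$ and $g\colon V\circ N\to L'$ satisfy
$(1\circ g)(f\circ1)=0$. Then $f(L)\subseteq M\circ V_0$, where $V_0$ is the
submodule $\{v\in V\mid g(v\otimes N)=0\}$. In particular, if $V$ is simple then
$f=0$ or $g=0$.
\end{Lemma}

\begin{proof}
Write $f(x)=\sum\psi_w(m_i\otimes v_{w,i})$, where $\{m_i\}$ is a basis of~$M$.
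Then $\sum\psi_w(m_i\otimes g(v_{w,i}\otimes n))=0$ for all $n\in N$. The
elements $w$ are still distinct shortest coset representatives, so every
$v_{w,i}$ lies in~$V_0$.
\end{proof}

\subsection{Shapes}
A node $(l,r,c)\in\{1,\dots,\ell\}\times\Z^2$ has \textbf{residue}
$\kappa_l+c-r\in I$ and \textbf{content} $c-r-lN$. Here $N$ is a fixed integer,
much larger than the sizes of the multipartitions involved. We picture the
components along a diagonal, the first at the top right, so that both the rows
and the columns are totally ordered.

A \textbf{shape} is a difference of two nested multipartitions. A subset of a
shape~$\sigma$ is \textbf{inner} if it is closed under moving up or left
within~$\sigma$, and \textbf{outer} if its complement is inner. We write
$\sigma=\sigma_1\sqcup\sigma_2$ only when $\sigma_1$ is inner. This
decomposition is a \textbf{row cut} if $\sigma_1$ is the part above a horizontal
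line, and a \textbf{column cut} if $\sigma_1$ is the part to the left of a
vertical line. A \textbf{diagram} is a multipartition, or a piece obtained from
one by row and column cuts. Thus a diagram is a multipartition for some
multicharge. A \textbf{translate} of a connected shape is its image under a
residue preserving map $(l,r,c)\mapsto(l',r+i,c+j)$. The \textbf{shift} of the
translate is the resulting change of content.

For nodes $x,y$ and $s\in\Z$, put $(x,y)_s=2$ if
$(\res x,\ct x)=(\res y,\ct y+s)$. Put $(x,y)_s=-1$ if these two pairs differ by
$\pm(1,1)$, and $(x,y)_s=0$ otherwise. Extend this additively to shapes and set
\[
 (\sigma,\tau)=\sum_s(\sigma,\tau)_s,\qquad
 \langle\sigma,\tau\rangle=\sum_{s<0}(\sigma,\tau)_s .
\]
If every content in $\tau$ exceeds every content in $\sigma$ by at least~$2$,
then
\begin{equation}\label{E:far}
 \langle\sigma,\tau\rangle=(\sigma,\tau)\quad\text{and}\quad
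 \langle\tau,\sigma\rangle=0.
\end{equation}
Let $(\Lambda,y)_s$ count the nodes $(l,1,1)$ of residue $\res y$ and content
$\ct y+s$, and extend this additively too. For a multipartition $\brho$, the
number of addable nodes with this residue and content, minus the number of
removable ones, is
\begin{equation}\label{E:addrem}
 (\Lambda,y)_s-(\brho,y)_s .
\end{equation}

\subsection{Specht lattices}
Let $\t^\sigma$ and $\t_\sigma$ be the standard tableaux which fill $\sigma$
along its rows and down its columns, respectively. Let $d(\t)$ be the
permutation taking $\t^\sigma$ to~$\t$. Our residues, together with the contents
multiplied by~$t$, form a content system in the sense of~\cite{EM}.

We use the following facts. For diagrams, (a) and~(b) are in
\cite[\S\S3--4]{EM}, the cell modules being identified with Specht modules by
\cite{HM} and \cite[Theorem~6.23]{KMR}. Part~(a) for other shapes follows by
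restriction. Modulo~$t$, part~(c) is \cite[Theorem~7.25]{KMR} (see also
\cite[\S3]{FS}), and it lifts by Nakayama's lemma.

\begin{Theorem}\label{T:lattices}
\begin{enumerate}
\item[(a)] Each shape $\sigma$ has an absolutely simple module $V^\sigma$
over~$K$, with a basis $f_\t$ indexed by the standard tableaux. The vector
$f_\t$ has the residue sequence of~$\t$, and $y_r$ acts on it as $t$ times the
content of~$r$ in~$\t$. Moreover $\psi_rf_\t\in Kf_\t+Kf_{s_r\t}$, and
$v_\t=\psi_{d(\t)}f_{\t^\sigma}$ equals $f_\t$ plus more dominant terms. Finally,
$\Res V^\sigma=\bigoplus V^{\sigma_1}\boxtimes V^{\sigma_2}$, summed over the
decompositions $\sigma=\sigma_1\sqcup\sigma_2$ of the relevant sizes, with
$f_{(\t_1,\t_2)}=f_{\t_1}\otimes f_{\t_2}$.
\item[(b)] Let $L^\sigma$ be the lattice generated by $f_{\t^\sigma}$. If
$\sigma$ is a diagram then the $v_\t$ form a basis of $L^\sigma$, for any choice
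of reduced expressions, and $\bar L^\sigma\cong S^\sigma\otimes\Q$.
\item[(c)] If $\sigma$ is a diagram then the dual of $L^\sigma$ is generated by
the coordinate function of $f_{\t_\sigma}$.
\end{enumerate}
\end{Theorem}

We grade $L^\sigma$ by $\deg f_\t=-\sum\langle x,y\rangle$, summed over the
pairs of nodes with $x$ before~$y$ in~$\t$. By \eqref{E:addrem}, the usual degree
of a tableau for a multipartition $\blam$ is
\begin{equation}\label{E:deg}
 \deg\t=\deg f_\t+\sum_{s<0}(\Lambda,\blam)_s .
\end{equation}
If $\sigma=\sigma_1\sqcup\sigma_2$ then the inclusion of the summand
$V^{\sigma_1}\boxtimes V^{\sigma_2}$, and the projection onto it, give maps
\[
 \pi\colon V^{\sigma_1}\circ V^{\sigma_2}\twoheadrightarrow V^\sigma,\qquad
 \iota\colon V^\sigma\hookrightarrow V^{\sigma_2}\circ V^{\sigma_1},
\]
with
\begin{equation}\label{E:degpi}
 \deg\pi=-\langle\sigma_1,\sigma_2\rangle,\qquad
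 \deg\iota=\langle\sigma_1,\sigma_2\rangle-(\sigma_1,\sigma_2).
\end{equation}
We call a map \textbf{integral} if it respects the lattices $L^\sigma$ and their
products.

\begin{Lemma}\label{L:cuts}
For a row cut of a diagram, $\pi$ is integral and maps onto $L^\sigma$. The
kernel of $\bar\pi$ is generated by the Garnir elements for the two rows next to
the cut. For a column cut of a diagram, $\iota$ is integral and $\bar\iota$ is
injective.
\end{Lemma}

\begin{proof}
For a row cut, $\pi$ sends generator to generator. The description of the kernel
follows from the presentation of Specht modules in \cite[Definition~5.9]{KMR},
in which each Garnir element involves only two adjacent rows. For a column cut,
the transpose of $\iota$ sends generator to generator, by
Theorem~\ref{T:lattices}(c).
\end{proof}

\begin{Lemma}\label{L:weight}
Let $\tau=\sigma\sqcup\xi$ be a diagram. The eigenvalue sequences of
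$f_{\t^\tau}$ and of $f_{\t_\tau}$ each have multiplicity one in
$V^\sigma\circ V^\xi$ and in $V^\xi\circ V^\sigma$.
\end{Lemma}

\begin{proof}
By symmetry it suffices to treat $\t^\tau$. The multiplicity counts the
orderings of the nodes of~$\tau$ which are standard on $\sigma$ and on~$\xi$ and
have the content sequence of~$\t^\tau$. The last node of the top row is the only
node with its content, so it is in its usual place. It is preceded by the nodes
of that row which lie in the same piece, so these are in their usual places too.
Suppose that the row meets both pieces, and let $x$ be its last node
in~$\sigma$. Any other node on the diagonal of~$x$ must follow either $x$ or the
right-hand neighbour of~$x$. So $x$ is in its usual place, and hence so is the
whole row. Delete this row and use induction.
\end{proof}

\subsection{$R$-matrices}
Let $N_z$ be the module $N[z]$ with each $y_r$ acting as $y_r+z$, where
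$\deg z=2$. The intertwiners of \cite{KKK} (see \cite[\S1.2]{KKKO}) give a
homomorphism $M\circ N_z\to N_z\circ M$. Its top component on $M\boxtimes N_z$
is the central element $\prod(y_i-y_j)$, taken over the pairs of strands of
equal residue, one from each factor. Dividing by this element gives
\[
 \Phi(z)=\Phi_{M,N}(z)\colon M\circ N_z\to N_z\circ M,
\]
whose top component on $M\boxtimes N_z$ is the identity. This map is natural in
$M$ and~$N$. If $M$ or $N$ is a product, then $\Phi$ is the composite of the maps
for the factors. There is a similar map $\Phi'(z)$ in the opposite direction.

For $M=L^\sigma$ and $N=L^\xi$, the map $\Phi$ has degree $-(\sigma,\xi)$, and
its denominators are products of factors $z-st$ with $s\in\Z$. The formula for
the square of an intertwiner gives
\begin{equation}\label{E:square}
 \Phi'(z)\Phi(z)=\pm\prod_s(z-st)^{-(\sigma,\xi)_s}.
\end{equation}

\section{Rigid shapes and Carter--Payne homomorphisms}

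\subsection{Rigid shapes}
We begin with the combinatorics.

\begin{Definition}
Let $\xi$ be a connected shape and let $\sigma$ be a shape. An
\textbf{overlap} of $\xi$ with~$\sigma$ is a translate $\zeta$ of~$\xi$ together
with a non-empty connected set of nodes which is inner in~$\zeta$ and outer
in~$\sigma$. Let $\hom_s(\xi,\sigma)$ be the number of overlaps in which $\zeta$
has shift~$s$. Write $\hom$, $\hom_{<0}$ and $\hom_{>0}$ for the sums over all,
all negative and all positive~$s$.
\end{Definition}

A shape $\sigma$ defines a module $M_\sigma$ for the preprojective algebra of
the graph on $I\times\Z$ which joins $(i,k)$ to $(i+1,k+1)$. Its basis is the set
of nodes, and the arrows move nodes right and down. Submodules spanned by nodes
correspond to outer subsets. Decomposing homomorphisms according to the
translation involved shows that the overlaps of shift~$s$ index a basis of
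$\Hom(M_\xi[s],M_\sigma)$, where $[s]$ adds $s$ to all contents. We use this to
define $\hom_s$ for a disconnected first argument also. By
\cite[Lemma~1]{CB},
\begin{equation}\label{E:CB}
 \ext_s(\xi,\sigma):=\hom_s(\xi,\sigma)+\hom_{-s}(\sigma,\xi)-(\sigma,\xi)_s
 =\dim\Ext^1(M_\xi[s],M_\sigma).
\end{equation}
So a family is rigid exactly when all the numbers $\ext_s$ between its members
vanish. For $\xi$ and $\eta$ in a rigid family, it follows that
\begin{equation}\label{E:add}
 \hom_s(\eta,\sigma\sqcup\xi)=\hom_s(\eta,\sigma)+\hom_s(\eta,\xi).
\end{equation}
A connected shape $\xi$ is rigid if $\{\xi\}$ is rigid.

Fix a connected shape $\xi$, with contents $a,\dots,b$. On the diagonal of
content~$k$ it occupies the rows $r$ with $p(k)<r\le q(k)$. Extend $p$ and $q$ to
$[a-1,b+1]$ so that they agree at both ends and all their steps are $0$ or~$-1$.
For a component of a diagram~$\sigma$, let $\sigma(k)$ be the last row in which
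diagonal~$k$ meets either this component or the region above or to the left of
it. The overlaps with this component which use a given translate~$\zeta$
correspond to
\begin{equation}\label{E:intervals}
 \text{the maximal intervals of }\{k\mid\sigma(k)>p_\zeta(k)\}
 \text{ on which }\sigma(k)\le q_\zeta(k).
\end{equation}
Such an interval contains neither end of the domain of~$p_\zeta$, and it contains
the content of a removable node of~$\sigma$.

Write $\xi=\alpha\setminus\beta$, where $\alpha$ and $\beta$ are partitions
inside the smallest rectangle containing~$\xi$. We say that $\xi$ has
\textbf{type~I} if $\alpha$ is an $e$-core, which we regard as automatic when
$e=0$. It has \textbf{type~II} if the complement of $\beta$ in the rectangle is
a rotated $e$-core.

Let $s$ be a multiple of $e$ with $0<s\le b-a+1$. On $[a-1+s,b+1]$ put
\[
 u(k)=p(k)-p(k-s),\qquad v(k)=q(k)-q(k-s).
\]
Then $u<v$ at the left end and $u>v$ at the right end. By the abacus description
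of cores, type~I means that $v$ is weakly increasing for $s=e$, and then this
holds for every~$s$. Likewise, type~II means that $u$ is weakly decreasing.

\begin{Proposition}\label{P:rigid}
The shape $\xi$ is rigid if and only if, for every such $s$,
\begin{enumerate}
\item[(a)] $u-v$ never jumps between $1$ and $-1$;
\item[(b)] $\max(u,v)$ has no fall followed later by a rise; and
\item[(c)] $\min(u,v)$ has no rise followed later by a fall.
\end{enumerate}
Every rigid shape has type~I or type~II.
\end{Proposition}

\begin{proof}
Write $\|f\|$ for the total variation of~$f$. Count the maximal intervals of the
sets $\{f>j\}$, for all integers $j$ from some small $j_0$ upwards. The total is
$\frac12\|f\|$, plus the mean of the two end values of~$f$, minus~$j_0$. In
particular, $\hom_0(\xi,\xi)=\frac12\|q-p\|=\frac12(\xi,\xi)_0$, so $\ext_0=0$.
All terms of $\ext_s(\xi,\xi)$ vanish if $|s|>b-a+1$ or if $s$ is not a multiple
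of~$e$.

Now take $s$ as in the statement. Put $m=\max(u,v)$ and $n=\min(u,v)$, and let
$g(k)=q(k)-p(k-s)$ and $l(k)=p(k)-q(k-s)$. All steps are $0$ or $\pm1$, so each
variation is a sum of squares of steps. Expanding these squares gives
\[
 2(\xi,\xi)_s=\|g\|+\|l\|-\|u\|-\|v\|.
\]
By \eqref{E:intervals}, applied to $\alpha$, the number $\hom_s(\xi,\xi)$ counts
the maximal intervals of the sets $\{g>j\}$ which miss $\{m>j\}$. We have $g=m$
at both ends and $g>m$ between them. Hence
$\hom_s(\xi,\xi)\ge\frac12(\|g\|-\|m\|)$. Equality holds exactly when no interval
of $\{g>j\}$ contains two intervals of $\{m>j\}$, and this is condition~(b). In
the same way $\hom_{-s}(\xi,\xi)\ge\frac12(\|l\|-\|n\|)$, with equality exactly
under~(c). Finally $\|m\|+\|n\|\le\|u\|+\|v\|$, with equality exactly under~(a).
This proves the criterion.

Suppose that $\xi$ is rigid. If there is no such $s$ then $\xi$ has type~I, so
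take $s=e$. By~(a) there are points where $u=v$. Let $k_0$ be the first and
$k_1$ the last. Just before $k_0$, either $n$ rises or $m$ falls. Just after
$k_1$, either $m$ rises or $n$ falls. By (b) and~(c), these two events are both
rises or both falls. In the first case $m$ is weakly increasing up to~$k_1$, and
$n$ is weakly increasing from $k_0$ on. Since $v=m$ before $k_0$ and $v=n$
after~$k_1$, and (a) holds in between, $v$ is weakly increasing. In the second
case $u$ is weakly decreasing, by the same argument.
\end{proof}

\begin{Example}
An $e$-small shape is rigid because there is no $s$ to check. If $\alpha$ and
$\beta$ are both $e$-cores then $u$ and $v$ are weakly increasing, so $\xi$ is
rigid. Rotation preserves rigidity. Thus $(2,2)\setminus(1)$ is rigid for $e=2$,
although it cannot be removed from any $2$-core.

Take $e=5$ and $\xi=(4^3,2^3)\setminus(1^5)$. Only $s=5$ occurs. Up to a common
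constant, $u=(0,0,-1,0,1,2)$ and $v=(1,1,1,1,1,1)$, so $\xi$ is rigid. As $u$ is
not monotone, neither $\xi$ nor its rotation is a difference of two $5$-cores.
\end{Example}

From now on we assign type~I to a rigid shape whenever possible, and type~II
otherwise. We say that $\xi$ is \textbf{addable} to a diagram $\sigma$ if
$\sigma^+=\sigma\sqcup\xi$ is a diagram. In that case $\sigma(k)=p(k)$ on
$[a-1,b+1]$, so $\hom_0(\xi,\sigma)=0$. A cut of $\sigma$ is \textbf{additive}
if $\hom_s(\xi,\sigma)=\hom_s(\xi,\sigma_1)+\hom_s(\xi,\sigma_2)$ for all~$s$.
The inequality $\le$ always holds, by left exactness.

\begin{Lemma}\label{L:additive}
Let $\xi$ be addable to $\sigma$.
\begin{enumerate}
\item[(a)] In type~I, the row cut just above $\xi$ and the column cut just to
its left are additive.
\item[(b)] In type~II, no overlap of $\xi$ with $\sigma$ has a content in
$[a-1,b+1]$. The row cut just below $\xi$ and the column cut just to its right
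are additive.
\end{enumerate}
\end{Lemma}

\begin{proof}
By transposition it suffices to treat row cuts. Overlaps in components not
containing $\xi$ are unaffected by the cut.

(a) Let an overlap with $\sigma_1$ have translate $\zeta$ and interval~$J$. The
removable nodes of $\sigma_1$ have content greater than~$b$, so $\zeta$ has
positive shift. Also $\sigma_1(k)=\sigma(k)$ for $k>b$. If $b+1\notin J$ then we
already have an overlap with~$\sigma$. Otherwise $q(b+1)\le q_\zeta(b+1)$. Since
$q-q_\zeta$ is weakly increasing, $\sigma(k)\le q(k)\le q_\zeta(k)$ for all
$k\le b+1$ in the domain of~$q_\zeta$. So $J$ extends leftwards to an interval
as in~\eqref{E:intervals}. Distinct overlaps with $\sigma_1$ give distinct
overlaps with~$\sigma$, none of which lies in~$\sigma_2$.

(b) If $\zeta$ has negative shift then $p-p_\zeta$ is weakly increasing. So an
interval of $\{\sigma>p_\zeta\}$ which meets $[a-1,b+1]$ reaches the right end
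of the domain of~$p_\zeta$, and gives no overlap. For a non-negative shift such
an interval reaches the left end. This proves the first claim. Apply it
to~$\sigma_1$, whose removable nodes have content at least $a-1$. Every overlap
with $\sigma_1$ then has all its contents greater than $b+1$, and so is an
overlap with~$\sigma$.
\end{proof}

\subsection{Poles and zeros of $R$-matrices}

\begin{Proposition}\label{P:poles}
Let $\xi$ be connected. The pole of $\Phi_{V^\sigma,V^\xi}(z)$ at $z=st$ has
order at most $\hom_s(\xi,\sigma)$, with equality if $\sigma$ is a diagram. If
$\sigma=\xi$, then $z^{\hom_0(\xi,\xi)}\Phi(z)$ is a scalar at $z=0$.
\end{Proposition}

\begin{proof}
After shifting $z$ we may take $s=0$, and we consider only overlaps of this
shift. Put $m=|\sigma|$, and restrict $V^\xi_z\circ V^\sigma$ to
$\sR_m\otimes\sR_{|\xi|}$. Label a basis vector $\psi_w(f_\t\otimes f_\s)$ by the
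inner subset of~$\xi$ formed by the nodes whose strands $w$ sends to the first
$m$ positions.

The basis vectors whose labels contain a given inner subset $\omega$ span a
submodule. Indeed, their span is also spanned by all $\psi_x(f_\t\otimes f_\s)$
such that $1,\dots,|\omega|$ fill $\omega$ in~$\t$ and $x$ is any permutation
sending these numbers into $\{1,\dots,m\}$. These permutations form a lower
Bruhat ideal which is stable under left multiplication by
$\Sym_m\times\Sym_{|\xi|}$. By Mackey's theorem, the layer with label $\omega$ is
\[
 \bigoplus_{\sigma=\sigma_1\sqcup\sigma_2,\ |\sigma_2|=|\omega|}
 (V^\omega_z\circ V^{\sigma_1})\boxtimes
 (V_z^{\xi\setminus\omega}\circ V^{\sigma_2}).
\]

Restrict $\Phi$ to $V^\sigma\boxtimes V^\xi_z$. Let $o(\omega)$ be the largest
pole order of a coordinate whose label is contained in~$\omega$, so that
$o(\emptyset)=0$. For $\omega\ne\emptyset$, let $o'$ be the maximum of $o$ on the
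smaller labels. Work modulo the labels not contained in~$\omega$. Then
$z^{o'}\Phi$ has poles only in the layer~$\omega$. The central element
$y_1+\dots+y_m-t\sum_{x\in\sigma}\ct x$ kills the source, and it acts on each
summand of this layer as $|\omega|z$ plus a constant. So $o(\omega)\le o'+1$.

If equality holds then the residue is a non-zero homomorphism into the layer.
This gives a non-zero map $V^\sigma\to V^\omega\circ V^{\sigma_1}$. Its top
component shows that $V^\omega\cong V^\tau$ for some outer subset $\tau$
of~$\sigma$. The residues and contents of a standard tableau determine each
connected component of its shape up to sliding along diagonals. So each
component of $\omega$ comes from an overlap, and every smaller label contains
fewer overlaps than~$\omega$. By induction, $o(\omega)$ is at most the number of
overlaps contained in~$\omega$. This proves the upper bound. When $\sigma=\xi$,
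it also shows that the stated value at $z=0$ maps $V^\xi\boxtimes V^\xi$ into the
layer~$\xi$, which is $V^\xi\boxtimes V^\xi$ itself. So this value is a scalar.

Now let $\sigma$ be a diagram. By \eqref{E:intervals}, two overlaps either are
nested or have disjoint, non-adjacent intervals. Let $\eta$ be the union of the
maximal ones. It is outer in~$\sigma$ and, after sliding its components, inner
in~$\xi$. The overlaps correspond to the maximal intervals on which the diagonals
of $\eta$ have more than $j$ nodes, for $j\ge0$. So there are
$\frac12(\eta,\eta)_0$ of them. Consider the composite
\begin{multline*}
 V^{\sigma\setminus\eta}\boxtimes(V^\eta\circ V^\eta_z)\boxtimes
 V_z^{\xi\setminus\eta}\longrightarrow V^\sigma\circ V^\xi_z\\
 \xrightarrow{\ \Phi\ }V^\xi_z\circ V^\sigma\longrightarrow
 V^{\sigma\setminus\eta}\boxtimes(V_z^\eta\circ V^\eta)\boxtimes
 V_z^{\xi\setminus\eta}.
\end{multline*}
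The first map comes from $\pi\circ\pi$ and the last is the top component of
$\iota\circ\iota$, so neither has poles. Comparing top components identifies the
composite with $1\boxtimes\Phi_{V^\eta,V^\eta}\boxtimes1$. For the pair
$(\eta,\eta)$, the maps $\Phi$ and $\Phi'$ have the same pole order at~$0$. By
\eqref{E:square} this order is at least $\frac12(\eta,\eta)_0$.
\end{proof}

Since $\cO[z]$ is a unique factorisation domain, the map
\[
 R_{\sigma,\xi}(z)=\prod_s(z-st)^{\hom_s(\xi,\sigma)}\,\Phi(z)\colon
 L^\sigma\circ L^\xi_z\to L^\xi_z\circ L^\sigma
\]
is defined over $\cO[z]$. It has degree $2\hom(\xi,\sigma)-(\sigma,\xi)$. If
$\sigma$ is a diagram then $R_{\sigma,\xi}(st)\ne0$ for every~$s$. Let
$\bar R_{\sigma,\xi}$ be its value at $t=z=0$. If $\xi'$ is a translate of $\xi$
with shift~$h$, then $L^{\xi'}=L^\xi_{ht}$ and
$R_{\sigma,\xi'}(0)=R_{\sigma,\xi}(ht)$. Hence
\begin{equation}\label{E:origin}
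 \bar L^{\xi'}=\bar L^\xi\quad\text{and}\quad
 \bar R_{\sigma,\xi'}=\bar R_{\sigma,\xi}.
\end{equation}
For connected shapes $\xi$ and $\eta$, formula \eqref{E:square} becomes
\begin{equation}\label{E:inverse}
 R_{\xi,\eta}(-z)R_{\eta,\xi}(z)=\pm\prod_s(z-st)^{\ext_s(\xi,\eta)}.
\end{equation}
So within a rigid family these maps are invertible over $\cO[z]$, and
$R_{\xi,\xi}(0)$ is a non-zero rational number.

The next lemma adapts the argument of \cite[Theorem~3.2]{KKKO}.

\begin{Lemma}\label{L:unique}
Let $\xi$ be rigid and let $\sigma$ be a diagram. Every homomorphism
$f\colon V^\sigma\circ V^\xi\to V^\xi\circ V^\sigma$ is a multiple of
$R=R_{\sigma,\xi}(0)$.
\end{Lemma}

\begin{proof}
Apply the naturality of $\Phi$ to $f$, normalise, and put $z=0$. As
$R_{\xi,\xi}(0)$ is a non-zero scalar, we obtain
$(1\circ f)(R\circ1)=(1\circ R)(f\circ1)$. Now use Lemma~\ref{L:KKKO} with
$V=V^\sigma\oplus V^\sigma$ and the maps $(R,f)$ and $(f,-R)$. The submodule
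$V_0$ is non-zero, so it contains $\{(cv,c'v)\mid v\in V^\sigma\}$ for some
$(c,c')\ne(0,0)$. Therefore $cf=c'R$, and $c\ne0$ because $R\ne0$.
\end{proof}

For a sequence $Y=(\xi_1,\dots,\xi_k)$ of connected shapes, put
$L^Y=L^{\xi_1}\circ\dots\circ L^{\xi_k}$. Let
$\bar R_{\sigma,Y}\colon\bar L^\sigma\circ\bar L^Y\to\bar L^Y\circ\bar L^\sigma$
be the composite of the maps $\bar R_{\sigma,\xi_j}$. A matrix of polynomials in
$t$ and $z$ can vanish at the origin without vanishing on any line through it.
Rigidity prevents this.

\begin{Proposition}\label{P:nonzero}
If $\sigma$ is a diagram and the terms of $Y$ belong to a rigid family, then
$\bar R_{\sigma,Y}\ne0$.
\end{Proposition}

\begin{proof}
Write $X_j=L^{\xi_j}$. We prove a more general claim. Let $M$ be a lattice such
that $M\otimes K$ is simple. Suppose that $r_j$ and $r_j'$ are scalar multiples
of $\Phi_{M,X_j}$ and $\Phi'_{M,X_j}$ which are defined over $\cO[z]$. Assume that
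$r_j(st)\ne0$ for all $s\in\Z$, and that $r_j'r_j=f_j(z)$ is a non-zero rational
number times a product of factors $z-st$. We claim that the composite
$r\colon M\circ L^Y_z\to L^Y_z\circ M$ of the $r_j$ is non-zero at $t=z=0$. The
proposition is the case $M=L^\sigma$ and $r_j=R_{\sigma,\xi_j}$.

We use induction on $\sum_j\deg f_j$. If this is zero then $r$ is invertible.
Otherwise $f_i(st)=0$ for some $i$ and~$s$. Put $X=(X_i)_{st}$. Over $K$, choose
a simple quotient of the image of $r_i(st)$. Let
$\varpi\colon M\circ X\twoheadrightarrow M'$ be the resulting map onto a lattice
in this quotient. Put $P_j=R_{\xi_i,\xi_j}(z-st)$, which is invertible. The maps
\[
 (r_j\circ1)(1\circ P_j)\quad\text{and}\quad(1\circ P_j^{-1})(r_j'\circ1)
\]
are multiples of $\Phi$ and $\Phi'$ for the pair $(M\circ X,X_j)$. By naturality
they induce maps $\tilde r_j$ and $\tilde r_j'$ for $(M',X_j)$, still with
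product~$f_j$.

We have $\tilde r_j(\varpi\circ1)=(1\circ\varpi)(r_j\circ1)(1\circ P_j)$. By
Lemma~\ref{L:KKKO}, this is non-zero at every point $z=s't$. At $z=st$ the map
$P_i$ is a scalar. There $\varpi r_i'=0$, because $\varpi$ factors through $r_i$
and $r_ir_i'=0$. So $\tilde r_i'(st)=0$, and we may divide $\tilde r'_i$ by
$z-st$. By induction, the composite of the $\tilde r_j$ is non-zero at the
origin. It is induced by a map which factors through $r\circ1$, so $r$ is
non-zero at the origin too.
\end{proof}

\subsection{Adding and removing a rigid shape}
Let $\xi$ be rigid and addable to $\sigma$. Define
\begin{align*}
 A_{\sigma,\xi}&=t^{\,d+\hom_{<0}(\xi,\sigma)}\,\pi\colon
   V^\sigma\circ V^\xi\to V^{\sigma^+},\\
 B_{\sigma,\xi}&=t^{-d+\hom_{>0}(\xi,\sigma)}\,\iota\colon
   V^{\sigma^+}\to V^\xi\circ V^\sigma .
\end{align*}
In type~I the integer $d$ is chosen so that $A_{\beta,\xi}$ is integral and
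non-zero modulo~$t$. In type~II we put $d=0$. Thus $d$ is the same for all
translates of~$\xi$. In this subsection we omit the subscript~$\xi$ and write
$R_\sigma=R_{\sigma,\xi}(0)$. The symbol $\doteq$ means equality up to a
non-zero rational factor. Proportional non-zero homogeneous maps of the same
degree are related in this way. In particular,
\begin{equation}\label{E:factor}
 B_\sigma A_\sigma\doteq R_\sigma,\qquad
 (1\circ A_\sigma)(B_\sigma\circ1)\doteq R_{\sigma^+}.
\end{equation}
Indeed, the left sides are non-zero (the second by Lemma~\ref{L:KKKO}), and
Lemma~\ref{L:unique} applies. The degrees agree by \eqref{E:degpi},
\eqref{E:add} and the equality $2\hom(\xi,\xi)=(\xi,\xi)$.

In the next lemma, $\pi$ and $\iota$ denote the maps attached to the cut, either
of $\sigma$ or of~$\sigma^+$.

\begin{Lemma}\label{L:identities}
Let $\sigma=\sigma_1\sqcup\sigma_2$ be a cut along a line which does not pass
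through~$\xi$. In the starred cases assume that the cut is additive. For a row
cut with $\xi$ below it,
\begin{align*}
 A_\sigma(\pi\circ1)&\doteq\pi(1\circ A_{\sigma_2}),\tag{a}\\
 B_\sigma\pi&\doteq(1\circ\pi)(R_{\sigma_1}\circ1)(1\circ B_{\sigma_2}).
   \tag{b$^*$}
\end{align*}
For a row cut with $\xi$ above it,
\begin{align*}
 A_\sigma(\pi\circ1)&\doteq\pi(A_{\sigma_1}\circ1)(1\circ R_{\sigma_2}),
   \tag{c$^*$}\\
 B_\sigma\pi&\doteq(1\circ\pi)(B_{\sigma_1}\circ1).\tag{d}
\end{align*}
For a column cut with $\xi$ to its right,
\begin{align*}
 (1\circ\iota)B_\sigma&\doteq(B_{\sigma_2}\circ1)\iota,\tag{e}\\
 \iota A_\sigma&\doteq(A_{\sigma_2}\circ1)(1\circ R_{\sigma_1})(\iota\circ1).
   \tag{f$^*$}
\end{align*}
For a column cut with $\xi$ to its left,
\begin{equation*}
 (1\circ\iota)B_\sigma\doteq(R_{\sigma_2}\circ1)(1\circ B_{\sigma_1})\iota.
   \tag{g$^*$}
\end{equation*}
\end{Lemma}

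\begin{proof}
In each case the two sides lie in a space of homomorphisms of dimension at most
one. For (a), (c), (e) and~(g) this holds because the weight spaces of
$V^{\sigma^+}$ are one-dimensional. In (b) and~(d) the source is generated by a
vector with the eigenvalues of $f_{\t^{\sigma^+}}$, so Lemma~\ref{L:weight}
applies. For~(f), apply that lemma to the dual of the target and the column
tableau.

Next we locate the piece which does not receive~$\xi$. In (a) and~(b), its
removable nodes have content greater than~$b$, so all its overlaps with $\xi$
have positive shift. In (e) and~(f), its removable nodes have content less
than~$a$, so all its overlaps have negative shift. In (c) and~(d) all its
contents are at most $a-2$, and in~(g) they are all at least $b+2$.

It follows that each $R_{\sigma_i}$ above is a non-zero multiple of $\Phi(0)$,
and that it is invertible over $K$ in (c) and~(g). So the right sides of (a)
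and~(c) are surjective, and those of (e) and~(g) are injective. The right side
of~(d) is non-zero by Lemma~\ref{L:KKKO}. In (b) and~(f), the top component of
the right side is a non-zero scalar on
$V^{\sigma_1}\boxtimes V^{\sigma_2}\boxtimes V^\xi$. The left sides are clearly
non-zero.

It remains to compare degrees. The terms coming from \eqref{E:degpi} and from
$\deg\Phi$ agree by bilinearity, together with \eqref{E:far} in (c), (d)
and~(g). In the starred cases the $\hom$ terms agree by additivity and the second
paragraph. In~(a) we need $\hom_{<0}(\xi,\sigma)=\hom_{<0}(\xi,\sigma_2)$, and
in~(e) the same for $\hom_{>0}$. Both follow from left exactness and the second
paragraph. In~(d) we need $\hom_{>0}(\xi,\sigma)=\hom_{>0}(\xi,\sigma_1)$. This
holds because such overlaps have contents greater than~$a$, and so do not
touch~$\sigma_2$.
\end{proof}

\begin{Proposition}\label{P:integral}
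The maps $A_\sigma$ and $B_\sigma$ are integral. In type~I, if $\sigma$ has no
rows above~$\xi$, then $\bar B_\sigma$ is injective. In type~II, if $\sigma$ has
no rows below~$\xi$, then $\bar A_\sigma$ is injective on
$\bar L^\sigma\boxtimes\bar L^\xi$.
\end{Proposition}

\begin{proof}
We use Lemmas \ref{L:cuts}, \ref{L:additive} and~\ref{L:identities} throughout.

Suppose that $\xi$ has type~I. Since $\alpha$ is an $e$-core, $\bar L^\alpha$ is
simple. So $A_\beta$ maps onto $L^\alpha$, and \eqref{E:factor} shows that
$B_\beta$ is integral. By Proposition~\ref{P:nonzero}, $\bar B_\beta$ is
non-zero, and hence injective. For general $\sigma$, apply (f) just to the left
of~$\xi$ and then (a) just above it. This shows that $A_\sigma$ is integral.
Applying (b) just above $\xi$ and then (e) just to its left shows that $B_\sigma$
is integral. If there are no rows above~$\xi$, then $\sigma_2=\beta$ in~(e), and
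the right side of~(e) is injective modulo~$t$. So $\bar B_\sigma$ is injective.

Suppose that $\xi$ has type~II. First let $\sigma^+$ consist only of the rows
of~$\xi$, or only of its columns. Then $\hom(\xi,\sigma)=0$, so $A_\sigma=\pi$ and
$B_\sigma=\iota$. The complement of $\sigma$ in the smallest rectangle containing
$\sigma^+$ is a rotated $e$-core, and an $e$-core is the only partition with its
residue content. Hence no other inner subset of $\sigma^+$ has the residue
content of~$\sigma$. By Theorem~\ref{T:lattices}(a), it follows that
\[
 v_{(\t^\sigma,\t^\xi)}=f_{\t^\sigma}\otimes f_{\t^\xi},
 \qquad\text{and so}\qquad v_{(\s,\u)}=v_\s\otimes v_\u
\]
for all standard $\s$ and $\u$, with suitable reduced expressions. These vectors
form a basis of the direct summand of $\Res L^{\sigma^+}$ with these residue
contents. So the $v_\u$ form a basis of $L^\xi$, the summand is
$L^\sigma\boxtimes L^\xi$, and $\pi$ and $\iota$ are integral.

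If $\sigma$ has rows above $\xi$ but none below, then still $A_\sigma=\pi$. The
displayed equations still hold, because $d(\t^\sigma,\t^\xi)$ moves only entries
in the rows of~$\xi$. So $A_\sigma$ is integral, and it maps a basis of
$L^\sigma\boxtimes L^\xi$ to part of a basis of $L^{\sigma^+}$. For general
$\sigma$, identity~(c) just below $\xi$ shows that $A_\sigma$ is integral.
Identity~(g) just to the right of~$\xi$, followed by~(e) just to its left, shows
that $B_\sigma$ is integral.
\end{proof}

\subsection{Raising one shape}

\begin{Theorem}\label{T:one}
Suppose that $\blam=\brho\sqcup\xi$ and $\bmu=\brho\sqcup\xi'$, where $\xi$ is
rigid and $\xi'$ is a translate of $\xi$ with shift~$h$ which lies above~$\xi$.
Let $n_+$ be the number of pairs $(x,y)$ such that $x\in\xi$, the node $y$ is
addable for~$\brho$, and
\[
 \res y=\res x,\qquad 0\le\ct y-\ct x<h .
\]
Define $n_-$ in the same way using removable nodes, and put
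$n_0=\sum_{0<s<h}\hom_s(\xi,\brho)$. Then
\[
 \delta=n_+-n_-+2n_0
\]
is positive, and there is a non-zero homomorphism
$\theta\colon S^\blam\langle\delta\rangle\otimes\Q\to S^\bmu\otimes\Q$. Moreover,
$\bar R_{\blam,\xi}$ factors through $\theta\circ1$.
\end{Theorem}

\begin{proof}
Make a row cut just above $\xi$ in type~I, and just below $\xi'$ in type~II. This
gives $\blam=\blam_1\sqcup\blam_2$, $\bmu=\bmu_1\sqcup\bmu_2$ and
$\brho=\blam_1\sqcup\bmu_2$. The cut is additive for $\brho$ by
Lemma~\ref{L:additive}, and hence for $\blam$ by~\eqref{E:add}.

We now reduce all maps modulo~$t$, omit the bars on maps, and use
\eqref{E:origin}. By Proposition~\ref{P:integral} we can define
\[
 \Theta=\pi(A_{\blam_1,\xi'}\circ1)(1\circ B_{\bmu_2,\xi})\colon
 \bar L^{\blam_1}\circ\bar L^{\blam_2}\to\bar L^\bmu .
\]
Lemma~\ref{L:identities}(d), the first equation of \eqref{E:factor} and
Lemma~\ref{L:identities}(b) give
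\begin{equation}\label{E:first}
 B_{\brho,\xi'}\Theta\doteq
 (1\circ\pi)(R_{\blam_1,\xi}\circ1)(1\circ B_{\bmu_2,\xi})
 \doteq B_{\brho,\xi}\,\pi .
\end{equation}
Lemma~\ref{L:identities}(a), the second equation of \eqref{E:factor} and
Lemma~\ref{L:identities}(c) give
\begin{equation}\label{E:second}
 A_{\bmu,\xi}(\Theta\circ1)\doteq
 \pi(A_{\blam_1,\xi'}\circ1)(1\circ R_{\blam_2,\xi})
 \doteq A_{\blam,\xi'}(\pi\circ1).
\end{equation}

We claim that $\Theta$ kills the kernel of
$\pi\colon\bar L^{\blam_1}\circ\bar L^{\blam_2}\to\bar L^\blam$.

In type~I, suppose first that there are no rows above~$\xi'$. Then
$B_{\brho,\xi'}$ is injective, so the claim follows from \eqref{E:first}. In
general, let $\Theta^-$ be the map defined after deleting the rows above~$\xi'$.
Lemma~\ref{L:identities}(a) gives $\Theta(\pi\circ1)\doteq\pi(1\circ\Theta^-)$,
where these two maps $\pi$ reattach the deleted rows. By Lemma~\ref{L:cuts}, our
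kernel is generated by elements involving only the two rows next to the cut.
Neither row was deleted, so these elements are killed by $\Theta^-$, and hence
by~$\Theta$.

In type~II, suppose first that there are no rows below~$\xi$. Then
$A_{\bmu,\xi}$ is injective on $\bar L^\bmu\boxtimes\bar L^\xi$, so the claim
follows from \eqref{E:second}. In general, let $\Theta^-$ be the map defined
after deleting the rows below~$\xi$. Lemma~\ref{L:identities}(d) gives
$\Theta(1\circ\pi)\doteq\pi(\Theta^-\circ1)$, and we conclude as before.

Therefore $\Theta=\theta\pi$ for a homogeneous map
$\theta\colon\bar L^\blam\to\bar L^\bmu$. By \eqref{E:factor} and
\eqref{E:second},
\[
 \bar R_{\blam,\xi}\doteq B_{\blam,\xi'}A_{\blam,\xi'}
 \doteq B_{\blam,\xi'}A_{\bmu,\xi}(\theta\circ1).
\]
This is the required factorisation, and Proposition~\ref{P:nonzero} shows that
$\theta\ne0$.

The same proposition shows that $B_{\brho,\xi}\ne0$. So \eqref{E:first} gives
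$\deg\theta=\deg B_{\brho,\xi}-\deg B_{\brho,\xi'}$. Put
$w_s=(\Lambda,\xi)_s-(\brho,\xi)_s$. Since
$\hom_0(\xi,\brho)=\hom_h(\xi,\brho)=0$, equations \eqref{E:deg} and
\eqref{E:degpi} show that the degree of $\theta$ for the usual gradings is
\[
 \sum_{0\le s<h}\bigl(w_s+2\hom_s(\xi,\brho)\bigr).
\]
By \eqref{E:addrem} this equals $\delta$.

The module $M_\brho$ is generated by the nodes $(l,1,1)$, so
$\hom_{-s}(\brho,\xi)\le(\Lambda,\xi)_s$. By \eqref{E:CB},
$w_s+\hom_s(\xi,\brho)\ge0$ for every~$s$. Every multipartition $\sigma$
satisfies $(\sigma,\sigma)_0=2(\Lambda,\sigma)_0$. Applying this to $\blam$ and
$\brho$ gives $w_0=\frac12(\xi,\xi)_0>0$. Hence $\delta>0$.
\end{proof}

\begin{Example}
Let $e=2$, $\blam=(3,2,2,2)$ and $\bmu=(4,4,1)$. Then $\brho=(3,2,1)$, the shape
$\xi$ is a copy of $(2,2)\setminus(1)$, and $h=4$. We find $n_+=4$, $n_-=2$ and
$n_0=0$. So there is a non-zero map $S^\blam\langle2\rangle\to S^\bmu$, although
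more than $e$ nodes have moved and both residues occur among them.
\end{Example}

\subsection{Raising many shapes}

\begin{proof}[Proof of the Main Theorem]
Call a submodule $M$ of $\bar L^\sigma$ \emph{large} if
$\bar R_{\sigma,Y}(M\circ\bar L^Y)\ne0$ for every finite sequence $Y$ in~$\cX$.
By Proposition~\ref{P:nonzero}, $\bar L^\sigma$ is large. Let
$\theta\colon\bar L^\sigma\to\bar L^\tau$ be the map of Theorem~\ref{T:one} for a
move which raises $\xi\in\cX$. We show that $\theta$ sends large submodules to
large submodules.

By \eqref{E:add}, $\hom(\eta,\sigma)=\hom(\eta,\tau)$ for all $\eta\in\cX$. So at
$t=0$ the $R$-matrices for $\sigma$ and $\tau$ are obtained from $\Phi$ by
multiplying by the same power of~$z$. Naturality now gives
\[
 \bar R_{\tau,Y}(\theta\circ1)=(1\circ\theta)\bar R_{\sigma,Y}.
\]
Suppose that $\bar R_{\tau,Y}$ kills $\theta(M)\circ\bar L^Y$. Then
$\bar R_{\sigma,Y}$ maps $M\circ\bar L^Y$ into $\bar L^Y\circ\ker\theta$. By
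Theorem~\ref{T:one}, $\bar R_{\sigma,\xi}$ kills $(\ker\theta)\circ\bar L^\xi$.
Hence $\bar R_{\sigma,(Y,\xi)}$ kills $M\circ\bar L^Y\circ\bar L^\xi$, and $M$ is
not large.

The composite of the maps for all the moves therefore has large image, so it is
non-zero. Its degree is the sum of their degrees. The Specht modules are free
over~$\Z$, so a rational multiple of this composite has integer matrix entries
with greatest common divisor~$1$. This multiple is the required homomorphism.
\end{proof}

\begin{proof}[Proof of the Corollary]
We change rings, as in~\cite{FC}. Let $D$ be $\Z[q^{\pm1}]$ with $q$ an
indeterminate if $e=0$, and otherwise its quotient by the $e$th cyclotomic
polynomial. Over the fraction field of~$D$, the Main Theorem and
\cite{BK,BKW} give a non-zero homomorphism. The Specht modules for the Hecke
algebra are free over~$D$ and commute with base change. So the homomorphisms
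between them are the solutions of a linear system over~$D$. The rank of this
system cannot increase when $D$ is mapped to a field.
\end{proof}

\subsection{Comparisons and limits}\label{S:limits}
Let $(\blam,\bmu)$ be a cyclotomic Carter--Payne pair in the sense
of~\cite{LM}. The moving residues are distinct and form a proper subset of~$I$,
which splits into maximal runs $j,\dots,j+\gamma-1$. For each run there are rows
$r_1<\dots<r_{k+1}$ and integers $0=g_0<g_1<\dots<g_k=\gamma$ with the following
properties. For $m\le k$, row $r_m$ of $\blam\cup\bmu$ ends in a removable strip
of length~$g_m$ starting with residue~$j$, whose last $g_m-g_{m-1}$ nodes lie
outside~$\blam$. Row $r_{k+1}$ ends in such a strip of length~$\gamma$, lying
outside~$\bmu$.

We reach $\bmu$ from $\blam$ by raising a strip of length~$g_m$ from row
$r_{m+1}$ to row~$r_m$, for $m=1,\dots,k$ and for every run. For two different
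strips from one run, the two values of $\hom$ are $1$ and~$0$, and the Cartan
pairing is~$1$. For strips from different runs all three numbers vanish. Each
strip is $e$-small, so the family is rigid and our Main Theorem applies.

\begin{Example}
For $e>0$, a row of length $\gamma$ is rigid exactly when $\gamma<e$. Suppose
that $m\ge\gamma\ge e$ and that $e$ divides $m+1$. Then $(m+\gamma)$ is obtained
from $(m,\gamma)$ by raising such a row. The Garnir element of the node $(1,e)$
of $(m,\gamma)$ is a sum of $(m+1)/e$ products of elements $\psi_w+1$. It acts
on the rank one module $S^{(m+\gamma)}$ as the integer $(m+1)/e$. So there is no
non-zero map $S^{(m,\gamma)}\to S^{(m+\gamma)}$ over~$\Q$, in any degree.
\end{Example}

\begin{Example}
Let $\xi$ and $\eta$ be $e$-cores, with any corner residues, such that
$\{\xi,\eta\}$ is not rigid. Consider the moves
\[
 (\emptyset\,|\,\emptyset\,|\,\eta\,|\,\xi)\longrightarrow
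 (\emptyset\,|\,\xi\,|\,\eta\,|\,\emptyset)\longrightarrow
 (\eta\,|\,\xi\,|\,\emptyset\,|\,\emptyset).
\]
By Lemma~\ref{L:identities}(c), the two maps of Theorem~\ref{T:one} are
multiples of $\bar R_{\eta,\xi}$ and $\bar R_{\xi,\eta}$. Their composite is zero
by \eqref{E:inverse}. Thus a family of $e$-cores is rigid if and only if all
composites of the maps which raise its members are non-zero.
\end{Example}

\begin{thebibliography}{99}

\bibitem{BK} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke
algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009),
451--484.

\bibitem{BKW} J.~Brundan, A.~Kleshchev and W.~Wang, \emph{Graded Specht
modules}, J. Reine Angew. Math. \textbf{655} (2011), 61--87.

\bibitem{CP} R.~W. Carter and M.~T.~J. Payne, \emph{On homomorphisms between
Weyl modules and Specht modules}, Math. Proc. Cambridge Philos. Soc. \textbf{87}
(1980), 419--425.

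\bibitem{CB} W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian
singularities}, Amer. J. Math. \textbf{122} (2000), 1027--1037.

\bibitem{Dr} J.~Droschl, \emph{Poles of intertwining operators in terms of
irreducible components of Lusztig's characteristic variety in type $A$},
arXiv:2508.13817.

\bibitem{EllM} H.~Ellers and J.~Murray, \emph{Carter--Payne homomorphisms and
branching rules for endomorphism rings of Specht modules}, J. Group Theory
\textbf{13} (2010), 477--501.

\bibitem{EM} A.~Evseev and A.~Mathas, \emph{Content systems and deformations of
cyclotomic KLR algebras of type $A$ and $C$}, Ann. Represent. Theory \textbf{1}
(2024), 193--297.

\bibitem{FS} M.~Fayers and L.~Speyer, \emph{Generalised column removal for
graded homomorphisms between Specht modules}, J. Algebraic Combin. \textbf{44}
(2016), 393--432.

\bibitem{FC} M.~Forsberg Conde, \emph{A generalization of Carter--Payne
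homomorphisms}, arXiv:2506.05800.

\bibitem{Fu} R.~Fujita, \emph{Singularities of normalized $R$-matrices and
$E$-invariants for Dynkin quivers}, arXiv:2410.10070.

\bibitem{HM} J.~Hu and A.~Mathas, \emph{Graded cellular bases for the cyclotomic
Khovanov--Lauda--Rouquier algebras of type $A$}, Adv. Math. \textbf{225} (2010),
598--642.

\bibitem{KKK} S.-J. Kang, M.~Kashiwara and M.~Kim, \emph{Symmetric quiver Hecke
algebras and $R$-matrices of quantum affine algebras}, Invent. Math.
\textbf{211} (2018), 591--685.

\bibitem{KKKO} S.-J. Kang, M.~Kashiwara, M.~Kim and S.-j. Oh, \emph{Simplicity
of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015),
377--396.

\bibitem{KMR} A.~Kleshchev, A.~Mathas and A.~Ram, \emph{Universal graded Specht
modules for cyclotomic Hecke algebras}, Proc. Lond. Math. Soc. \textbf{105}
(2012), 1245--1289.

\bibitem{LV} A.~Lauda and M.~Vazirani, \emph{Crystals from categorified quantum
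groups}, Adv. Math. \textbf{228} (2011), 803--861.

\bibitem{LM} S.~Lyle and A.~Mathas, \emph{Cyclotomic Carter--Payne
homomorphisms}, Represent. Theory \textbf{18} (2014), 117--154.

\bibitem{W} G.~Witty, \emph{Homomorphisms between Specht modules of KLR
algebras}, Ph.D. thesis, University of East Anglia, 2020.

\end{thebibliography}

\end{document}
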